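\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]{\renewcommand\theinnerrestated{#1}\innerrestated}{\endinnerrestated}

\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
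\newcommand{\sto}{\rightsquigarrow}
\newcommand{\dt}{\,\mathsf{d}t}
\newcommand{\du}{\,\mathsf{d}u}

\title{Definite Integrals And Antiderivatives\\ For Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
A differential category has antiderivatives when a certain natural transformation $\K$ is invertible. Lemay proved that, for a monoidal coalgebra modality, this happens exactly when the Second Fundamental Theorem of Calculus can be satisfied at the monoidal unit. In this paper, we remove the monoidal hypothesis. We show that an arbitrary differential category with finite products has antiderivatives in every context if and only if it has a definite integral over the monoidal unit which is natural in its parameters and satisfies the Newton--Leibniz formula. In the monoidal case, the criterion reduces to one equation between points of $\oc R$. We also show that neither the parameters nor the naturality can be dropped, and we construct a calculus category which does not have antiderivatives.
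\end{abstract}

\section{Introduction}

The two Fundamental Theorems of Calculus say different things about an integral. The First says that integration produces antiderivatives. The Second, also called the Newton--Leibniz formula, only prescribes the integral of a function which is already known to be a derivative. For a function depending on a parameter $x$, it reads:
\[\int_0^1 \frac{\partial F}{\partial t}(x,t)\dt + F(x,0) = F(x,1)\]
To get from this formula to the existence of antiderivatives, one considers $x\int_0^1 f(tx)\dt$ and differentiates under the integral sign. In analysis, that last step is justified by an estimate. We will see that it is in fact a formal consequence of the Newton--Leibniz formula, as soon as the integral commutes with \emph{linear} changes of parameter.

We work in differential categories, the categorical setting for differentiation due to Blute, Cockett, and Seely \cite{BCS06}. Antiderivatives in this setting go back to Ehrhard \cite{Ehr}, who asked that a natural transformation $\J$ be invertible. Cockett and Lemay \cite{CL} strengthened this to the invertibility of a natural transformation $\K$, and proved that one then obtains a calculus category, in which an integral obeys both Fundamental Theorems. They also proved a converse, for monoidal coalgebra modalities and under an extra coherence. Lemay \cite{Lem} then found a simple test: a differential category whose coalgebra modality is monoidal has antiderivatives if and only if some map $\sfs_R:\oc R\to\oc R$, where $R$ is the monoidal unit, satisfies $\sfs_R\sfd_R+\oc(0)=1$. This is how he showed that convenient vector spaces have antiderivatives.

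The monoidal hypothesis is used throughout Lemay's proof, since it is what transports information from $R$ to the other objects. It also excludes the modality of ordinary smooth functions, namely that of free $C^\infty$-rings. Cruttwell, Lemay, and Lucyshyn-Wright \cite{CLL} treated that example separately, by computing the inverse of $\K$. The purpose of this paper is to give a test which applies to non-monoidal coalgebra modalities as well. We still only integrate over $R$, but we allow parameters. In return, $\K$ becomes invertible in the presence of parameters as well, and we then speak of antiderivatives \emph{in context}. For a monoidal modality, this is the same as having antiderivatives.

Several of our ingredients have precedents. Cockett and Lemay \cite{CLcart} observed that contexts must be added to integral categories when the modality is arbitrary. Integration with parameters underlies the integration axiom of Kock and Reyes \cite{KR} in synthetic differential geometry, and the Fermat theories with integration of Carchedi and Roytenberg \cite{CR}. The formulas we obtain for $\J^{-1}$ and $\K^{-1}$ are the classical homotopy formulas, which are used for smooth functions in \cite{CLL}. What distinguishes our theorem is how little it assumes. We do not assume the First Fundamental Theorem, Hadamard's Lemma, differentiation under the integral sign, compatibility with nonlinear substitution, or even subtraction.

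\subparagraph*{Main Results:} Our main result holds for any coalgebra modality.

\begin{restated}{\ref{mainthm}} For a differential category with finite products, the following are equivalent:
\begin{enumerate}[{\em (i)}]
\item It has antiderivatives in context;
\item $\K_{C,R}$, the version of $\K_R$ with parameters in $C$, is invertible for all $C$;
\item There is a natural transformation $\sfs_C:\oc(C\oplus R)\to\oc(C\oplus R)$ which satisfies the Second Fundamental Theorem of Calculus in the last variable;
\item There is a natural transformation $\mu_C:\oc C\to\oc(C\oplus R)$ which satisfies the Newton--Leibniz formula.
\end{enumerate}
In this case the category has antiderivatives, and $\sfs$ and $\mu$ are unique.
\end{restated}

When the modality is monoidal, (iii) amounts to Lemay's condition. With or without products, his map $\oc R\to\oc R$ can then be replaced by a single point $R\to\oc R$ (Theorem \ref{monthm}). Our second result shows that the hypotheses of Theorem \ref{mainthm} are needed, and that Lemay's test is false as it stands for non-monoidal modalities.

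\begin{restated}{\ref{septhm}} Let $r\geq 2$. Among differential categories with finite products, there is:
\begin{enumerate}[{\em (i)}]
\item One with negatives but without antiderivatives, in which $\K_{R^n}$ is invertible for all $n<r$, and in which maps $\sfs_C$ as above exist for all $C$, although not naturally;
\item A calculus category in which $\K_{R^n}$ is invertible for all $n<r$, but neither $\K_{R^r}$ nor $\J_{R^r}$ is invertible;
\item One which has antiderivatives, but not antiderivatives in context.
\end{enumerate}
\end{restated}

To our knowledge, (ii) is the first example of a calculus category without antiderivatives. It does not have negatives, and we do not know if there is an example which does.

\subparagraph*{Outline:} Section \ref{diffsec} recalls differential categories and sets up a notation with variables. Section \ref{antisec} recalls antiderivatives and defines their contextual version. We prove Theorem \ref{mainthm} in Section \ref{intsec}, specialize it to monoidal modalities in Section \ref{monsec}, and apply it to smooth functions in Section \ref{smoothsec}. The examples of Theorem \ref{septhm} are built in Section \ref{sepsec}.

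\subparagraph*{Conventions:} Juxtaposition of maps is diagrammatic composition, so $fg$ is $f$ followed by $g$. Symmetric monoidal categories are treated as strict, with unit $R$ and symmetry $\sigma$. ``Additive'' means enriched over commutative monoids, with $\otimes$ additive in each argument. Finite products are then biproducts, written $\oplus$, with projections $\pi_0,\pi_1$ and injections $\iota_0,\iota_1$.

\section{Differential Categories and Smooth Maps}\label{diffsec}

In this section, we recall differential categories and collect the rules of calculus that we need. More details can be found in \cite{BCLS,BCS06,BCS09}.

\begin{definition} A \textbf{coalgebra modality} on a symmetric monoidal category is a comonad $(\oc,\rho,\varepsilon)$ with natural transformations $\Delta_A:\oc A\to\oc A\otimes\oc A$ and $\sfe_A:\oc A\to R$ which make each $\oc A$ a cocommutative comonoid and each $\rho_A$ a comonoid morphism. Its \textbf{coderiving transformation} is $\sfd^\circ_A:=\Delta_A(1\otimes\varepsilon_A)$.
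\end{definition}

\begin{definition} A \textbf{differential category} \cite{BCLS,BCS06} is an additive symmetric monoidal category with a coalgebra modality and a natural transformation $\sfd_A:\oc A\otimes A\to\oc A$ such that:
\begin{enumerate}[{\bf [d.1]}]
\item $\sfd\,\sfe=0$
\item $\sfd\Delta=(\Delta\otimes1)(1\otimes\sigma)(\sfd\otimes1)+(\Delta\otimes1)(1\otimes\sfd)$
\item $\sfd\,\varepsilon=\sfe\otimes1$
\item $\sfd\rho=(\Delta\otimes1)(\rho\otimes\sfd)\sfd$
\item $(\sfd\otimes1)\sfd=(1\otimes\sigma)(\sfd\otimes1)\sfd$
\end{enumerate}
These are the constant, Leibniz, linear, chain, and interchange rules.
\end{definition}

Now suppose that there are finite products. A \textbf{smooth map} $f:A\sto B$ is a map $f:\oc A\to B$. It is \textbf{linear} if $f=\varepsilon_Ah$ for some $h:A\to B$, in which case we also call it $h$. For $u:X\sto A$, the map $u^\sharp:=\rho_X\oc(u):\oc X\to\oc A$ is a comonoid morphism, and it equals $\oc(h)$ when $u=\varepsilon_X h$. Given also $v:X\sto A$ and $a:X\sto R$, we define the following smooth maps out of $X$:
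\[f(u):=u^\sharp f\qquad\quad a\cdot v:=\Delta_X(a\otimes v)\qquad\quad \D f(u)[v]:=\Delta_X(u^\sharp\otimes v)\sfd_Af\]
The scalar $1:X\sto R$ is $\sfe_X$. Variables $x,y,t,\dots$ stand for the projections out of a biproduct, so an equation written with variables is an equation between maps of the category. Partial derivatives are indexed by position, as in $\D_2f(x,y)[w]:=\D f(x,y)[0,w]$.

\begin{lemma}\label{rules} In a differential category with finite products:
\begin{enumerate}[{\em (i)}]
\item Substitution commutes with sums, $0$, $1$, the product $\cdot$, and $\D f(-)[-]$. The product $\cdot$ is biadditive and associative, with unit $1$.
\item $\D f(u)[v]$ is additive in $f$ and in $v$, and $\D f(u)[a\cdot v]=a\cdot\D f(u)[v]$.
\item $\D h(u)[v]=h(v)$ for linear $h$, tuples are differentiated componentwise, and $\D(f(g))(u)[v]=\D f(g(u))\big[\D g(u)[v]\big]$.
\item $\D1=0$ and $\D(a\cdot f)(u)[v]=\D a(u)[v]\cdot f(u)+a(u)\cdot\D f(u)[v]$.
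\item The derivative of $(x,v)\mapsto\D f(x)[v]$ in the direction $(w,z)$ has the form $\D^2f(x)[v,w]+\D f(x)[z]$, where $\D^2f$ is symmetric in $v$ and $w$.
\end{enumerate}
\end{lemma}
\begin{proof} Parts (iii) and (v) hold because the coKleisli category is a Cartesian differential category \cite[Proposition 3.2.1]{BCS09}. Part (i) follows from the comonoid laws and the fact that $u^\sharp$ is a comonoid morphism. With the same fact, (iv) is a restatement of \textbf{[d.1]} and \textbf{[d.2]}. Additivity in (ii) is clear, and coassociativity and cocommutativity give:
\[\Delta\big(u^\sharp\otimes\Delta(a\otimes v)\big)\sfd f=\Delta\big(a\otimes\Delta(u^\sharp\otimes v)\sfd f\big)\qedhere\]
\end{proof}

We use these rules without further mention. A map $\phi:\oc A'\to\oc A$ acts on smooth maps by $f\mapsto\phi f$, and $\phi\psi$ acts by applying $\psi$ and then $\phi$. By the Yoneda Lemma, $\phi$ is determined by this action, and $\phi$ is invertible if and only if the action is bijective for every codomain $B$.

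\section{Antiderivatives and Antiderivatives in Context}\label{antisec}

In this section, we recall antiderivatives and calculus categories from \cite{CL}, and then add parameters.

\begin{definition} In a differential category, put $\LL_A:=\sfd^\circ_A\sfd_A$, $\K_A:=\LL_A+\oc(0)$, and $\J_A:=\LL_A+1$. The category has \textbf{antiderivatives} if every $\K_A$ is invertible.
\end{definition}

\begin{definition} A \textbf{calculus category} is a differential category with a natural transformation $\sfs_A:\oc A\to\oc A\otimes A$ such that:
\begin{description}
\item[{[s.1]}] $\sfs(\sfe\otimes1)=\varepsilon$
\item[{[s.2]}] $\Delta(\sfs\otimes\sfs)=\sfs(\Delta\otimes1)(\sfs\otimes1\otimes1)+\sfs(\Delta\otimes1)(1\otimes\sigma)(1\otimes1\otimes\sfs)$
\item[{[s.3]}] $\sfs(\sfs\otimes1)=\sfs(\sfs\otimes1)(1\otimes\sigma)$
\item[{[c.1]}] $\sfs\sfd+\oc(0)=1$
\item[{[c.2]}] If $f:W\otimes\oc A\otimes A\to B$ satisfies $(1\otimes\sfd\otimes1)f=(1\otimes1\otimes\sigma)(1\otimes\sfd\otimes1)f$, then $(1\otimes\sfd\sfs)f=f$.
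\end{description}
Here \textbf{[s.2]} is the Rota--Baxter rule, \textbf{[c.1]} is the Second Fundamental Theorem of Calculus, and \textbf{[c.2]} is the Poincar\'e condition.
\end{definition}

\begin{proposition}\label{CLprop} \cite[Section 6]{CL} A differential category with antiderivatives is a calculus category with $\sfs_A=\K_A^{-1}\sfd^\circ_A$.
\end{proposition}

\begin{definition} In a differential category with finite products, define the following endomorphisms of $\oc(C\oplus A)$:
\begin{align*}
\LL_{C,A}&:=\sfd^\circ_{C\oplus A}(1\otimes\pi_1\iota_1)\sfd_{C\oplus A} & \Z_{C,A}&:=\oc(\pi_0\iota_0)\\
\K_{C,A}&:=\LL_{C,A}+\Z_{C,A} & \J_{C,A}&:=\LL_{C,A}+1
\end{align*}
The category has \textbf{antiderivatives in context} if every $\K_{C,A}$ is invertible.
\end{definition}

Taking $C=0$ shows that antiderivatives in context are in particular antiderivatives. At the monoidal unit we also have the partial derivative:
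\[\partial_C:=(1\otimes\iota_1)\sfd_{C\oplus R}:\oc(C\oplus R)\to\oc(C\oplus R)\]
All of these maps are natural in $C$. Omitting subscripts, they act on $f:C\oplus A\sto B$ and $F:C\oplus R\sto B$ by:
\begin{gather*}
(\LL f)(x,y)=\D_2f(x,y)[y]\qquad\qquad(\Z f)(x,y)=f(x,0)\\
(\partial F)(x,t)=\D_2F(x,t)[1]
\end{gather*}
From these formulas one reads off that:
\begin{equation}\label{basic}
\K\Z=\Z=\Z\K\qquad\qquad t\cdot\partial F=\LL F\qquad\qquad\partial(t\cdot F)=\J F
\end{equation}

\section{Differential Categories with a Definite Integral}\label{intsec}

In this section, we prove our main theorem. We work in a differential category with finite products. The plan is as follows. The Newton--Leibniz formula gives a form of Hadamard's Lemma (Lemma \ref{hadamard}). Applying it twice gives a second order expansion, from which we deduce that one can differentiate under the integral sign (Lemma \ref{under}). This is what turns a one-sided inverse of $\J$ into a two-sided inverse (Lemma \ref{Jinv}), and the inverse of $\K$ is then built from that of $\J$ (Lemma \ref{Kinv}).

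\begin{definition} Let $\mathsf{i}^0_C:=\langle\varepsilon_C,0\rangle^\sharp$ and $\mathsf{i}^1_C:=\langle\varepsilon_C,\sfe_C\rangle^\sharp$. A \textbf{definite integral} is a natural transformation $\mu_C:\oc C\to\oc(C\oplus R)$ such that:
\[\mu_C\partial_C+\mathsf{i}^0_C=\mathsf{i}^1_C\]
\end{definition}

For $F:C\oplus R\sto B$, we write $\int F(x,t)\dt$ for the smooth map $\mu_CF:C\sto B$. This is additive in $F$, and the axiom becomes the Newton--Leibniz formula:
\begin{equation}\label{NL}
\int(\partial F)(x,t)\dt+F(x,0)=F(x,1)
\end{equation}
Naturality says that if $H(x)=\int F(x,t)\dt$, then $H(h(x'))=\int F(h(x'),t)\dt$ for every \emph{linear} $h$. So we may permute parameters, add unused ones, identify two of them, set one to $0$, or replace one by a sum of two. These are the only substitutions that we move across an integral sign until the theorem is proved. In the next four lemmas, we assume that a definite integral is given.

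\begin{lemma}\label{hadamard} Let $c:C\sto B$ and $f:C\oplus A\sto B$. Then:
\begin{enumerate}[{\em (i)}]
\item $\int c(x)\dt=c(x)$
\item $f(x,y)=f(x,0)+\int\D_2f(x,t\cdot y)[y]\dt$
\item If $f$ is additive in $y$, that is, $f(x,y+y')=f(x,y)+f(x,y')$ and $f(x,0)=0$, then $\D_2f(x,y)[w]=f(x,w)$.
\end{enumerate}
\end{lemma}
\begin{proof} For (i), apply (\ref{NL}) to $t\cdot c(x)$. For (ii), apply (\ref{NL}) to $f(x,t\cdot y)$ with parameters $(x,y)$. For (iii), differentiating the additivity equation with respect to $y'$ at $y'=0$ gives $\D_2f(x,y)[w]=\D_2f(x,0)[w]$. Then by (ii) and (i), we have $f(x,y)=\int\D_2f(x,0)[y]\dt=\D_2f(x,0)[y]$. The two equalities together give (iii).
\end{proof}

\begin{lemma}\label{under} Let $F:C\oplus R\sto B$ and $H(x):=\int F(x,t)\dt$. Then:
\[\D H(x)[v]=\int\D_1F(x,t)[v]\dt\]
\end{lemma}
\begin{proof} With variables $x,v,w,w'$ of type $C$, define:
\begin{align*}
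P(x,v,w,t)&:=\int\D_1F(x+u\cdot v,t)[w]\du\\
Q(x,v,w,w',t)&:=\int\D_2P(x,u\cdot v,w,t)[w']\du
\end{align*}
By naturality, $P$ vanishes when $w=0$, and hence so does $\D_2P$. By naturality again, $Q$ vanishes when $w=0$ and also when $w'=0$. We now expand twice in the variable $v$:
\begin{align*}
F(x+v,t)&=F(x,t)+P(x,v,v,t)\tag{Lem \ref{hadamard}.ii + Nat.}\\
P(x,v,w,t)&=P(x,0,w,t)+Q(x,v,w,v,t)\tag{Lem \ref{hadamard}.ii + Nat.}\\
P(x,0,w,t)&=\D_1F(x,t)[w]\tag{Nat. + Lem \ref{hadamard}.i}
\end{align*}
Therefore:
\[F(x+v,t)=F(x,t)+\D_1F(x,t)[v]+Q(x,v,v,v,t)\]
Put $G(x,v):=\int\D_1F(x,t)[v]\dt$ and $\overline{Q}(x,v,w,w'):=\int Q(x,v,w,w',t)\dt$. We integrate the last equation over $t$. All the substitutions that occur in it are linear, so naturality gives:
\begin{equation}\label{expand}
H(x+v)=H(x)+G(x,v)+\overline{Q}(x,v,v,v)
\end{equation}
Naturality also shows that $G$ is additive in $v$, and that $\overline{Q}(x,v,w,0)=0=\overline{Q}(x,v,0,w')$.

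Differentiate (\ref{expand}) with respect to $v$, at $v=0$ and in the direction $z$. The left side gives $\D H(x)[z]$. On the right side, $H(x)$ gives $0$, and $G(x,v)$ gives $G(x,z)$ by Lemma \ref{hadamard}.(iii). The last term gives:
\[\D\overline{Q}(x,0,0,0)[0,z,z,0]+\D\overline{Q}(x,0,0,0)[0,0,0,z]\]
The first summand is a derivative of $\overline{Q}(x,v,w,0)$ and the second is a derivative of $\overline{Q}(x,v,0,w')$, so both are zero. Hence $\D H(x)[z]=G(x,z)$.
\end{proof}

\begin{lemma}\label{Jinv} Every $\J_{C,A}$ is invertible, and its inverse acts by:
\[(\I f)(x,y):=\int f(x,t\cdot y)\dt\]
\end{lemma}
\begin{proof} Let $F(x,y,t):=t\cdot f(x,t\cdot y)$. Then:
\[(\partial F)(x,y,t)=f(x,t\cdot y)+\D_2f(x,t\cdot y)[t\cdot y]=(\J f)(x,t\cdot y)\]
So (\ref{NL}) says that $\I\J f=f$. Next, Lemma \ref{under} with parameters $(x,y)$ gives:
\[\D(\I f)(x,y)[v,w]=\int\D f(x,t\cdot y)[v,t\cdot w]\dt\]
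The linear substitution $(v,w)=(0,y)$ turns this into $\LL\I f=\I\LL f$. Therefore $\J\I f=\I\J f=f$.
\end{proof}

\begin{lemma}\label{Kinv} Every $\K_{C,A}$ is invertible.
\end{lemma}
\begin{proof} For $f:C\oplus A\sto B$, put $f'(x,w,y):=\D_2f(x,y)[w]$. For $g:(C\oplus A)\oplus A\sto B$, put $g^\flat(x,y):=g(x,y,y)$. We let $\LL$, $\J$, and $\I$ act on such a $g$ in its last variable, with parameters $(x,w)$. We need three identities:
\begin{enumerate}[(a)]
\item $f=\Z f+(\I f')^\flat$. This is Lemma \ref{hadamard}.(ii).
\item $(\K f)'=\J f'$. Indeed $(\Z f)'=0$, while $(\LL f)'=\LL f'+f'$ by Lemma \ref{rules}.(v).
\item If $g$ is additive in $w$, then $\K(g^\flat)=(\J g)^\flat$. Indeed $\Z(g^\flat)=0$, while the chain rule and Lemma \ref{hadamard}.(iii) give $\LL(g^\flat)=g^\flat+(\LL g)^\flat$.
\end{enumerate}
Now define $\mathsf{N}f:=\Z f+(\I\I f')^\flat$. Since $f'$ is additive in $w$, so is $\I\I f'$ by naturality. Using (\ref{basic}) and Lemma \ref{Jinv}, we compute:
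\begin{align*}
\K\mathsf{N}f&=\Z f+(\J\I\I f')^\flat=\Z f+(\I f')^\flat=f\tag{c, a}\\
\mathsf{N}\K f&=\Z f+(\I\I\J f')^\flat=\Z f+(\I f')^\flat=f\tag{b, a}
\end{align*}
So $\K_{C,A}$ acts bijectively for every $B$, and is therefore invertible.
\end{proof}

We can now prove the main result of this paper.

\begin{theorem}\label{mainthm} For a differential category with finite products, the following are equivalent:
\begin{enumerate}[{\em (i)}]
\item It has antiderivatives in context;
\item $\K_{C,R}$ is invertible for all $C$;
\item There is a natural transformation $\sfs_C:\oc(C\oplus R)\to\oc(C\oplus R)$ such that $\sfs_C\partial_C+\Z_{C,R}=1$;
\item It has a definite integral $\mu$.
\end{enumerate}
In this case the category has antiderivatives, and $\sfs$ and $\mu$ are unique. Furthermore $\partial_C\sfs_C=1$, and $\mu$ commutes with all smooth substitutions of parameters.
\end{theorem}
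\begin{proof} (i) $\Rightarrow$ (ii) is immediate. For (ii) $\Rightarrow$ (iii), let $\sfs_C:=\K_{C,R}^{-1}\sfd^\circ_{C\oplus R}(1\otimes\pi_1)$. This is natural in $C$ and acts by $\sfs F=\K^{-1}(t\cdot F)$. By (\ref{basic}), we have $\sfs\partial+\Z=\K^{-1}\LL+\K^{-1}\Z=1$. For (iii) $\Rightarrow$ (iv), let $\mu_C:=\mathsf{i}^1_C\sfs_C$ and note that $\mathsf{i}^1_C\Z_{C,R}=\mathsf{i}^0_C$. Finally, (iv) $\Rightarrow$ (i) is Lemma \ref{Kinv}.

Suppose that these conditions hold. Given $F:C\oplus R\sto B$, Lemma \ref{Jinv} lets us define $G:=t\cdot\J^{-1}F$. Then $\Z G=0$, and $\partial G=F$ by (\ref{basic}). Hence any $\sfs$ as in (iii) and any definite integral satisfy:
\[\sfs F=G\qquad\qquad\int F(x,t)\dt=G(x,1)\]
This proves uniqueness, and also that $\partial\sfs F=F$. If $h:C'\sto C$ is any smooth map, then applying (\ref{NL}) to $G(h(x'),t)$ gives $\int F(h(x'),t)\dt=G(h(x'),1)$, which is the last claim.
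\end{proof}

Since all substitutions are now permitted, the inverse found in Lemma \ref{Kinv} takes its classical form.

\begin{corollary} In a differential category with finite products and a definite integral:
\[(\K_{C,A}^{-1}f)(x,y)=f(x,0)+\int\!\!\int\D_2f(x,t\cdot u\cdot y)[y]\dt\du\]
\end{corollary}

\section{Differential Linear Categories}\label{monsec}

In this section, we explain how Theorem \ref{mainthm} relates to Lemay's theorem, and we weaken the hypothesis of the latter to one about a single point.

A \textbf{differential linear category} is a differential category whose coalgebra modality is monoidal \cite[Definition 2]{BCLS}. In particular, $\oc$ is a symmetric monoidal functor, with structure maps $\sfm_{A,B}:\oc A\otimes\oc B\to\oc(A\otimes B)$ and $\sfm_R:R\to\oc R$. We use three known facts. First, the monoidal rule holds \cite[Theorem 4]{BCLS}, and at the monoidal unit it reads:
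\begin{equation}\label{monrule}
(1\otimes\sfd_R)\sfm_{R,R}=(\sfd^\circ_R\otimes1)\sfm_{R,R}\sfd_R
\end{equation}
Second, if there are finite products, then $\chi:=\Delta(\oc(\pi_0)\otimes\oc(\pi_1)):\oc(C\oplus A)\to\oc C\otimes\oc A$ is a natural isomorphism \cite[Theorem 3.1.6]{BCS15}. Third, we have Lemay's theorem \cite[Section 4]{Lem} that conditions (i) and (ii) below are equivalent.

\begin{theorem}\label{monthm} For a differential linear category, the following are equivalent:
\begin{enumerate}[{\em (i)}]
\item It has antiderivatives;
\item There is a map $\sfs_R:\oc R\to\oc R$ such that $\sfs_R\sfd_R+\oc(0)=1$;
\item There is a map $\nu:R\to\oc R$ such that $\nu\sfd_R+\sfm_R\oc(0)=\sfm_R$.
\end{enumerate}
If there are finite products, these are also equivalent to having antiderivatives in context.
\end{theorem}
\begin{proof} Given (ii), the map $\nu:=\sfm_R\sfs_R$ satisfies (iii). Given (iii), let $\sfs_R:=(\sfd^\circ_R\otimes\nu)\sfm_{R,R}$. Naturality and unitality of $\sfm$ give $\oc(0)=(1\otimes\sfm_R\oc(0))\sfm_{R,R}$, so by (\ref{monrule}):
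\[\sfs_R\sfd_R+\oc(0)=\big(1\otimes(\nu\sfd_R+\sfm_R\oc(0))\big)\sfm_{R,R}=(1\otimes\sfm_R)\sfm_{R,R}=1\]
Now suppose that there are finite products. We have $\Z_{C,R}\chi=\chi(1\otimes\oc(0))$. By \textbf{[d.2]}, naturality of $\sfd$, and $\iota_1\pi_0=0$, we also have $\partial_C\chi=\chi(1\otimes\sfd_R)$. So if (ii) holds, then $\chi(1\otimes\sfs_R)\chi^{-1}$ satisfies Theorem \ref{mainthm}.(iii), and there are antiderivatives in context. The converse is the case $C=0$.
\end{proof}

The last paragraph does not use Lemay's theorem, so in the presence of products it recovers that theorem from Theorem \ref{mainthm}. One advantage of condition (iii) is that it is a lifting problem for $R$, and $R$ is often projective.

\begin{corollary} Consider a differential linear category which is abelian and in which $R$ is projective, such as one whose underlying monoidal category is that of modules over a commutative ring. It has antiderivatives if and only if every $f:\oc R\to B$ with $\sfd_Rf=0$ is constant, meaning that $f=\oc(0)f$.
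\end{corollary}
\begin{proof} Necessity follows from Theorem \ref{monthm}.(ii). For sufficiency, let $f$ be the cokernel of $\sfd_R$. Then $(\sfm_R-\sfm_R\oc(0))f=0$, so $\sfm_R-\sfm_R\oc(0)$ factors through the image of $\sfd_R$. Since $R$ is projective, it equals $\nu\sfd_R$ for some $\nu$.
\end{proof}

\section{Smooth Functions}\label{smoothsec}

In this section, we check that the two main analytic examples are both covered by Theorem \ref{mainthm}.

The differential linear category of convenient vector spaces \cite{BET} has finite products and satisfies Theorem \ref{monthm}.(ii) by \cite[Section 7]{Lem}. It therefore has antiderivatives in context.

The free $C^\infty$-ring monad $S^\infty$ makes the opposite of the category of real vector spaces a differential category, whose modality is not monoidal \cite{BCS06,CLL}. The functor $S^\infty$ preserves filtered colimits, $S^\infty(\RR^n)=C^\infty(\RR^n)$, and $\sfd$ is the usual differential. The maps
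\[C^\infty(\RR^n\times\RR)\to C^\infty(\RR^n)\qquad\qquad F\mapsto\int_0^1F(-,t)\dt\]
commute with linear substitutions and satisfy the Newton--Leibniz formula. Every vector space is a filtered colimit of finite-dimensional ones. So these maps extend to a natural transformation $S^\infty(V\oplus\RR)\to S^\infty(V)$, which still satisfies the formula.

\begin{corollary} The free $C^\infty$-ring modality has antiderivatives in context.
\end{corollary}

For the empty context, this is the main theorem of \cite{CLL}.

\section{Separating Examples}\label{sepsec}

In this section, we show that the hypotheses of Theorem \ref{mainthm} are needed. All three examples come from one construction, which adds a square-zero ideal of formal exponentials to the polynomial modality. We describe the \emph{opposites} of the differential categories in question. Thus the modality is a monad $T$ whose values are commutative monoids, and $\sfd$ has type $TV\to TV\otimes V$. We compute with elements, and maps are applied on the left.

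Let $k$ be either $\QQ$ or the semiring $\QQ_{\geq0}$. Let $\mathbb{V}_k$ be the category of pairs $V=(V_0,V_1)$, where $V_0$ is a free $k$-module with a chosen basis and $V_1$ is a $\QQ$-vector space. Its maps are all pairs of $k$-linear maps. We regard $V$ as a graded module truncated above degree $1$, so that:
\[V\otimes W:=\big(V_0\otimes W_0,\ (V_0\otimes W_1)\oplus(V_1\otimes W_0)\big)\qquad\qquad R:=(k,0)\]
This is an additive symmetric monoidal category with finite biproducts. A commutative monoid in it is a commutative $k$-algebra in degree $0$ together with a module over it in degree $1$. If $X$ is the basis of $V_0$, then the free commutative monoid on $V$ is $\Sym V=(k[X],k[X]\otimes V_1)$. It carries the usual differential, which is the derivation $\sfd:\Sym V\to\Sym V\otimes V$ with $\sfd(v)=1\otimes v$ for $v$ in $V$.

\begin{definition} A \textbf{coefficient system} $M$ assigns to each polynomial algebra $P=k[X]$ a $\QQ$-vector space $M(P)$ which is a $P$-module, and to each $k$-algebra morphism $h:k[X]\to k[Y]$ an $h$-semilinear map $h_*:M(k[X])\to M(k[Y])$, functorially. In addition, $M(k[X])$ carries commuting linear operators $\nabla_x$ for $x\in X$, all but finitely many of which vanish on any given element, such that:
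\[\nabla_x(pm)=\partial_x(p)\,m+p\,\nabla_xm\qquad\qquad\nabla_y(h_*m)=\sum_{x\in X}\partial_y(h(x))\,h_*(\nabla_xm)\]
\end{definition}

\begin{proposition}\label{construct} Let $M$ be a coefficient system. Put $TV:=\Sym V\oplus(0,M(k[X]))$, and extend $\sfd$ by $\sfd(m):=\sum_x\nabla_xm\otimes x$. Then $\mathbb{V}_k^{op}$ is a differential category with modality $T$.
\end{proposition}
\begin{proof} The degree $1$ part of $TV$ is a $k[X]$-module, so $TV$ is a commutative monoid. Let $\eta:V\to TV$ be the inclusion. A map $\phi:V\to TW$ extends uniquely to a monoid morphism $\Sym V\to TW$, whose degree $0$ part is an algebra morphism $h$. Extend it further by $h_*$ to a monoid morphism $\phi^\dagger:TV\to TW$. We have $\phi^\dagger\circ\eta=\phi$. We also have $\eta^\dagger=1$ and $(\psi^\dagger\circ\phi)^\dagger=\psi^\dagger\circ\phi^\dagger$, on $\Sym V$ by freeness and on $M$ by functoriality. So $T$ is a monad. Its multiplication and the maps $T(f)$ all have the form $\phi^\dagger$, so they are monoid morphisms. This gives a coalgebra modality on $\mathbb{V}_k^{op}$.

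The constant and linear rules only involve $\Sym V$, where they hold by definition. The Leibniz and interchange rules are standard on $\Sym V$. On $M$, they say that the $\nabla_x$ obey the product rule and commute. Next, for every $\phi:V\to TW$, we claim that:
\[\sfd\circ\phi^\dagger=(\mathrm{mult}\otimes1)\circ\big(\phi^\dagger\otimes(\sfd\circ\phi)\big)\circ\sfd\]
Both sides are derivations along $\phi^\dagger$ and they agree on $V$, so they agree on $\Sym V$. On $M$, the claim is the last axiom of a coefficient system. Taking $\phi=\eta\circ f$ gives the naturality of $\sfd$, and taking $\phi=1_{TW}$ gives the chain rule.
\end{proof}

The maps $\sfd$, $\sfd^\circ$, and $T(f)$ respect the splitting of $TV$ into $\Sym V$ and $M$, where the $M$-part of $TV\otimes V$ is $M\otimes V_0$. On $\Sym V$, the map $\K$ is the identity on constants and is multiplication by $n$ on the $n$-th symmetric power for $n\geq1$, so it is invertible. In particular, the case $M=0$ has antiderivatives. On $M$, we have $\LL=\sum_xx\nabla_x$.

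We now define the coefficient system that we need. Fix $r\geq1$. Call $g=(g_1,\dots,g_r)\in k[X]^r$ \textbf{independent} if its entries are algebraically independent over $\QQ$. Equivalently, the Jacobian matrix $(\partial_xg_j)$ has rank $r$. Note that if $h(g)$ is independent, then so is $g$. For independent $g$, let $\Sigma_g$ be the set of $p\in k[X]$ such that $h(p)\neq0$ for every algebra morphism $h:k[X]\to k[Y]$ for which $h(g)$ is independent. This set is multiplicatively closed and does not contain $0$, so we may form:
\[\OO_g:=\Sigma_g^{-1}\QQ[X]\subseteq\QQ(X)\]
If $h(g)$ is independent, then $h(\Sigma_g)\subseteq\Sigma_{h(g)}$, so $h$ induces a ring morphism $\OO_g\to\OO_{h(g)}$. With new indeterminates $\tau_1,\dots,\tau_r$ and formal symbols $e^{\tau g}$, define:
\begin{align*}
M_r(k[X])&:=\bigoplus_{g\text{ independent}}\OO_g[\tau_1,\dots,\tau_r]\,e^{\tau g}\\
\nabla_x(a\,e^{\tau g})&:=\Big(\partial_xa+a\sum\nolimits_j\tau_j\,\partial_xg_j\Big)e^{\tau g}\\
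h_*(a\,e^{\tau g})&:=\begin{cases}h(a)\,e^{\tau h(g)}&\text{if $h(g)$ is independent}\\0&\text{otherwise}\end{cases}
\end{align*}
This is functorial because substitution never makes a dependent tuple independent. The remaining axioms are the usual rules for differentiating $a\exp(\sum_j\tau_jg_j)$. So $M_r$ is a coefficient system. Constants are never independent, so $T(0)$ vanishes on $M_r$ and $\K=\LL$ there. Writing $\theta:=\sum_xx\partial_x$, we have:
\begin{equation}\label{Lform}
\LL(a\,e^{\tau g})=\Big(\theta(a)+a\sum\nolimits_j\tau_j\,\theta(g_j)\Big)e^{\tau g}
\end{equation}

\begin{lemma}\label{noanti} For the modality given by $M_r$, the map $\K_{R^n}$ is invertible for $n<r$, while neither $\K_{R^r}$ nor $\J_{R^r}$ is invertible.
\end{lemma}
\begin{proof} With fewer than $r$ variables there are no independent tuples, so $T(R^n)=\Sym(R^n)$. With $r$ variables there is an independent $g$. Since $g_1$ is not constant, $\theta(g_1)\neq0$. By (\ref{Lform}), both $\LL$ and $\LL+1$ raise the $\tau_1$-degree of a nonzero element of the summand indexed by $g$ by exactly one. So $e^{\tau g}$ is in the image of neither.
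\end{proof}

\begin{lemma}\label{unnatural} Let $k=\QQ$. For the modality given by $M_r$ and every object $C$, there is a map $\sfs_C$ satisfying the equation of Theorem \ref{mainthm}.(iii).
\end{lemma}
\begin{proof} We need an endomorphism $\sfs_C$ of $T(C\oplus R)$ with $\sfs_C\circ\partial_C=1-\Z$. Maps in $\mathbb{V}_\QQ$ are pairs of linear maps of vector spaces, so it suffices to show that $\Z$ fixes the kernel of $\partial_C$. Let $t$ be the variable corresponding to $R$, so that $\Z$ sets $t$ to $0$. The claim is clear on $\Sym(C\oplus R)$. On $M_r$ we have $\partial_C=\nabla_t$, which preserves each summand. Suppose that $\nabla_t(a\,e^{\tau g})=0$ with $a\neq0$. The terms of highest total degree in $\tau$ show that $\partial_tg_j=0$ for all $j$, and it follows that $\partial_ta=0$. So neither $g$ nor the rational coefficients of $a$ involve $t$, and $\Z$ fixes $a\,e^{\tau g}$.
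\end{proof}

For the other two examples we take $k=\QQ_{\geq0}$. The reason is the following lemma.

\begin{lemma}\label{unit} If $k=\QQ_{\geq0}$ and $g$ is independent, then $\theta(g_1)$ is a unit of $\OO_g$.
\end{lemma}
\begin{proof} The polynomial $\theta(g_1)$ is a combination, with positive coefficients, of the nonconstant monomials of $g_1$. There is no cancellation in $k[Y]$. So if $h(\theta(g_1))=0$, then $h$ sends each of these monomials to $0$, and $h(g_1)$ is constant. Hence $\theta(g_1)\in\Sigma_g$.
\end{proof}

\begin{proposition}\label{calculus} Let $k=\QQ_{\geq0}$ and $r\geq2$. The differential category given by $M_r$ is a calculus category.
\end{proposition}
\begin{proof} Write $M=M_r$, and let $M^0\subseteq M$ be the submodule of elements which do not involve $\tau_1$. Let $n\in\mathbb{N}$. By (\ref{Lform}) and Lemma \ref{unit}, the operator $\LL+n$ acts on each summand as a unit times $\tau_1$, plus terms which do not raise the $\tau_1$-degree. By long division, each $w\in M$ can be written uniquely as:
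\[w=(\LL+n)q+w^0\qquad\qquad q\in M,\ w^0\in M^0\]
Define $\sfq_n(w):=q$. Every $T(f)$ commutes with $\LL$ and preserves $M^0$, so it commutes with $\sfq_n$. For a homogeneous polynomial $p$ of degree $n$, we also have:
\begin{equation}\label{qrules}
\sfq_0(pw)=p\,\sfq_n(w)\qquad\qquad\sfq_n(w)+n\,\sfq_n(\sfq_0(w))=\sfq_0(w)
\end{equation}
Indeed, if $w=(\LL+n)q+w^0$ then $pw=\LL(pq)+pw^0$, which gives the first equality. If instead $w=\LL q+w^0$ then $w+nq=(\LL+n)q+w^0$, which gives the second.

Define $\sfs:TV\otimes V\to TV$ to be $\K^{-1}\circ\sfd^\circ$ on $\Sym V\otimes V$, and on $M\otimes V_0$ put:
\[\sfs(m\otimes x):=\sfq_0(xm)\]
This is natural. By Proposition \ref{CLprop} applied to the zero coefficient system, all the axioms hold on the parts which do not involve $M$, and this includes all of \textbf{[s.1]}. We check the remaining parts.

\smallskip\noindent\textbf{[c.1]}: We have $\sfs(\sfd(m))=\sfq_0(\LL m)=m$ and $T(0)(m)=0$.

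\smallskip\noindent\textbf{[s.3]}: By (\ref{qrules}), $\sfs(\sfs(m\otimes x)\otimes y)=\sfq_0(xy\,\sfq_1(m))$, which is symmetric in $x$ and $y$.

\smallskip\noindent\textbf{[s.2]}: We must show that $\sfs(\alpha)\sfs(\beta)=\sfs(\sfs(\alpha)\beta)+\sfs(\sfs(\beta)\alpha)$ for $\alpha$ and $\beta$ in $TV\otimes V$. Since $M$ lies in degree $1$, by symmetry and linearity the only case left is $\beta=m\otimes y$ and $\alpha=p_0\otimes x$, where $p_0\in k[X]$ is homogeneous, say of degree $n-1$. Put $p:=p_0x$ and $w:=ym$, so that $\sfs(\alpha)=p/n$ and $\sfs(\beta)=\sfq_0(w)$. By (\ref{qrules}):
\begin{align*}
\sfs(\sfs(\alpha)\beta)+\sfs(\sfs(\beta)\alpha)&=\tfrac1n\,\sfq_0(pw)+\sfq_0(p\,\sfq_0(w))\\
&=\tfrac pn\big(\sfq_n(w)+n\,\sfq_n(\sfq_0(w))\big)\\
&=\sfs(\alpha)\sfs(\beta)
\end{align*}

\noindent\textbf{[c.2]}: The $M$-part of $W\otimes TV\otimes V$ is $W_0\otimes M\otimes V_0$, which is a direct sum of copies of $M\otimes V_0$ because $W_0$ is free. So consider $\omega=\sum_x\omega_x\otimes x$ in $M\otimes V_0$ which is closed, meaning that $\nabla_y\omega_x=\nabla_x\omega_y$ for all $x,y\in X$. It suffices to show that $\omega=\sfd(m)$ for some $m$, since then $\sfd(\sfs(\omega))=\omega$ by \textbf{[c.1]}. We use a division argument in the style of de Rham \cite{dR}.

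We may work in one summand, so that $\omega_x=a_xe^{\tau g}$ with $a_x$ in the unique factorization domain $\Lambda:=\OO_g[\tau_1,\dots,\tau_r]$. Put $\gamma_x:=\sum_j\tau_j\partial_xg_j$. We claim that the $\gamma_x$ have no common prime factor. Such a factor would divide $\ell:=\sum_xx\gamma_x=\sum_j\tau_j\theta(g_j)$. But $\ell$ is irreducible, since it has degree one in $\tau_1$ and its leading coefficient is a unit. So each $\gamma_x$ would be an $\OO_g$-multiple of $\ell$, and the Jacobian of $g$ would have rank at most $1$. This contradicts $r\geq2$.

Suppose that $\omega\neq0$. Let $N$ be the largest total degree in $\tau$ of the $a_x$, and let $b_x$ be the part of $a_x$ of degree $N$. The terms of degree $N+1$ in the closedness condition give $\gamma_yb_x=\gamma_xb_y$. So there is a $c$ in the fraction field of $\Lambda$ with $b_x=c\gamma_x$ for all $x$. By the claim $c\in\Lambda$, and $c$ is homogeneous of degree $N-1$. In particular $N\geq1$. Then $\omega-\sfd(c\,e^{\tau g})$ is closed and has degree less than $N$, and we conclude by induction.
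\end{proof}

For the last example, we make $\LL$ invertible by passing to Laurent series. Take $k=\QQ_{\geq0}$ and $r=1$. Define $\widehat{M}$ in the same way as $M_1$, but replace $\OO_g[\tau]$ by the ring of series $\sum_{i\leq N}a_i\tau^i$ whose coefficients $a_i\in\OO_g$ together involve only finitely many variables. This finiteness is preserved by $\nabla_x$, and also by $h_*$ thanks to the chain rule. So $\widehat{M}$ is a coefficient system.

\begin{proposition}\label{nocontext} The differential category given by $\widehat{M}$ has antiderivatives, but $\K_{R,R}$ is not invertible.
\end{proposition}
\begin{proof} On the summand indexed by $g$, formula (\ref{Lform}) and Lemma \ref{unit} give:
\[\K=\tau\,\theta(g)\big(1+\tau^{-1}\theta(g)^{-1}\theta\big)\]
The last factor is inverted by a geometric series, which introduces no variables other than those of $g$. So $\K$ is invertible.

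Now consider $k[x,t]$ and $g=x$. There is no cancellation in $k[Y]$, so $1+t\in\Sigma_g$. Suppose that $\K_{R,R}(m)=t\nabla_tm+\Z(m)$ equals $\frac{t}{1+t}e^{\tau x}$ for some $m\in\widehat{M}(k[x,t])$. Applying $\Z$ shows that $\Z(m)=0$. The coefficient $a\in\QQ(x,t)$ of $\tau^0e^{\tau x}$ in $m$ then satisfies $\partial_ta=\frac1{1+t}$. This is impossible, because the derivative of a rational function has no simple poles.
\end{proof}

Putting these results together, we obtain:

\begin{theorem}\label{septhm} Let $r\geq2$. Among differential categories with finite products, there is:
\begin{enumerate}[{\em (i)}]
\item One with negatives but without antiderivatives, in which $\K_{R^n}$ is invertible for all $n<r$, and in which for every $C$ some map $\sfs_C$ satisfies $\sfs_C\partial_C+\Z_{C,R}=1$;
\item A calculus category in which $\K_{R^n}$ is invertible for all $n<r$, but neither $\K_{R^r}$ nor $\J_{R^r}$ is invertible;
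\item One which has antiderivatives, but not antiderivatives in context.
\end{enumerate}
\end{theorem}
\begin{proof} Part (i) is Lemmas \ref{noanti} and \ref{unnatural}. Part (ii) is Lemma \ref{noanti} and Proposition \ref{calculus}. Part (iii) is Proposition \ref{nocontext}.
\end{proof}

In (i) and (ii), the map $\sfs_R:=\K_R^{-1}\sfd^\circ_R$ satisfies $\sfs_R\sfd_R+\oc(0)=1$. So Lemay's test fails without the monoidal hypothesis, and it cannot be repaired by testing in any fixed number of variables. By (i), naturality cannot be removed from Theorem \ref{mainthm}. Finally, for differential categories with finite products, each of the implications
\[\text{definite integral}\ \Longrightarrow\ \text{antiderivatives}\ \Longrightarrow\ \text{calculus category}\]
is strict, while by Theorems \ref{mainthm} and \ref{monthm} both are equivalences when the coalgebra modality is monoidal.

\end{document}
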